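\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{{\bf u}}
\newcommand{\W}{{\bf W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Lipschitz bounds for a free boundary problem with many phases,
without monotonicity formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the theorem of David, Filoche, Jerison, and Mayboroda
that the minimizers of their multiphase functional are Lipschitz, inside the
domain and up to a $C^{1+\alpha}$ boundary. The monotonicity formula is replaced
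by a bound on the product of two subsolutions with disjoint supports, which we
obtain from the second derivative test at a two-point maximum. No preliminary
continuity estimate and no iteration is needed, and the constants do not depend
on the number of phases.

\medskip\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du caract\`ere lipschitzien des minimiseurs de la
fonctionnelle de David, Filoche, Jerison et Mayboroda. Un principe du maximum \`a
deux points remplace la formule de monotonie.

\medskip\noindent{\bf Key words.}
Free boundary problem; Lipschitz regularity; doubling of variables.

\medskip\noindent AMS classification: 35R35, 35B65, 49Q20.

\tableofcontents

\section{Introduction}\label{intro}

Filoche and Mayboroda \cite{FM} found that the regions where the eigenfunctions
of a Schr\"odinger operator ${\cal L}$ localize can be read from the solution of
${\cal L}w=1$. To select these regions by a variational principle, David, Filoche,
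Jerison, and Mayboroda \cite{DFJM} introduced a version of the free boundary
problems of \cite{AC} and \cite{ACF} with any number of phases. Their central
regularity theorem, on which their study of the free boundaries rests, is that
minimizers are Lipschitz. Our purpose is to prove this theorem by elementary means.

We first recall the problem. Fix a Borel set $\Omega\subset\R^n$ with
$0<|\Omega|<+\infty$, an integer $N\geq 1$, and a set of indices
$I_+\subset\{1,\dots,N\}$, possibly empty.

\begin{defi}\label{admissible}
A pair $(\bu,\W)$ is admissible if $\W=(W_1,\dots,W_N)$ consists of disjoint Borel
subsets of $\Omega$, and $\bu=(u_1,\dots,u_N)$ consists of functions
$u_i\in H^1(\R^n)$ such that $u_i=0$ almost everywhere outside $W_i$, with
$u_i\geq 0$ when $i\in I_+$.
\end{defi}

In \cite{DFJM} one only asks that $u_i\in L^2_{loc}$ and $\nabla u_i\in L^2$. This
gives the same class, by Poincar\'e's inequality on the balls of volume
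$2|\Omega|$. The functional is
\begin{equation}\label{J}
J(\bu,\W)=\int|\nabla\bu|^2+M(\bu)+F(\W),\qquad
M(\bu)=\sum_{i=1}^N\int_\Omega (f_iu_i^2-g_iu_i).
\end{equation}
Throughout the paper we assume that for some $\Lambda>0$,
\begin{equation}\label{fg}
0\leq f_i\leq\Lambda\ \text{ and }\ |g_i|\leq\Lambda\ \text{ a.e. in $\Omega$, for }
1\leq i\leq N,
\end{equation}
and that the real-valued volume term $F$ satisfies
\begin{equation}\label{F}
|F(\W)-F(\W')|\leq\Lambda\sum_{i=1}^N|W_i\triangle W_i'|.
\end{equation}
These are the hypotheses (10.1) and (10.2) of \cite{DFJM}. We always denote by
$(\bu,\W)$ a minimizer of $J$ among admissible pairs. We shall prove that $\bu$ is
locally Lipschitz in the interior of $\Omega$, and Lipschitz on $\R^n$ when
$\Omega$ is a bounded open set of class $C^{1+\alpha}$. These are Theorems 10.1
and 11.1 of \cite{DFJM}, and Theorems \ref{interior} and \ref{global} below. The
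estimates have the same form as there, and in addition are uniform in $N$.

\medskip
The proof in \cite{DFJM} goes through H\"older estimates, the near monotonicity
theorem of Caffarelli, Jerison, and Kenig \cite{CJK}, and a decay argument for the
energy based on harmonic competitors. The theorem of \cite{CJK} extends the
monotonicity formula of \cite{ACF}, and both rely on the eigenvalue inequality of
Friedland and Hayman \cite{FH}. Continuity can be dropped from its hypotheses
\cite{BV}, and there are shorter ways to pass from it to Lipschitz bounds in
related problems; see \cite{CTV}, \cite{BHP}, \cite{BMPV}, and recently \cite{SV}
and \cite{DSS}. All of these use a monotonicity formula for the main step.

Some two-phase problems have been treated without one. De Silva and Savin \cite{DS}
consider viscosity solutions with a prescribed relation between the two normal
derivatives; see also \cite{NST} for singularly perturbed fully nonlinear
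equations. De Philippis, Hirsch, and Nahon \cite{DHN} have a short and very general
argument when the volume term is $|\{\bu\neq0\}|$, but they point out that it does
not seem to extend to two phases with different weights. Condition \eqref{F} allows
$F(\W)=\sum_i\int_{W_i}q_i$ with arbitrary bounded measurable weights $q_i$.

\medskip
Our argument rests on two inequalities. Let $v$ be one phase of $\bu$, let $w$ be
the sum of the others, and let $a$ and $b$ be their averages on a ball of radius
$r$ centered at a zero of $v$. Then
\begin{equation}\label{scheme}
a\leq b+Cr\qquad\text{and}\qquad ab\leq Cr^2,
\end{equation}
so $a\leq Cr$, and the Lipschitz bound follows. This way of combining a bound on
the difference with a bound on the product goes back to \cite{ACF}; see also
\cite{BHP} and \cite{BMPV}. The first inequality comes from a competitor of the
type used by Conti, Terracini, and Verzini \cite{CTV} for segregated densities.

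The second inequality is the difficult one, and estimates of this kind are normally
deduced from a monotonicity formula, as in \cite[Section 2]{SV}. We prove it
directly, by comparing $\sqrt{v(x)w(y)}$ with a multiple of $|x-y|$. The technique
is the doubling of variables of Ishii and Lions \cite{IL}, in the form that
corresponds to the reflection coupling of Lindvall and Rogers \cite{LR} (see also
\cite{AnC}), together with a convex change of unknown as in Bernstein's method.
What appears to be new is its application to the product of two subsolutions with
disjoint supports.

\medskip
The paper is organized as follows. In Section \ref{phases} we check that the phases
are bounded subsolutions. The two inequalities in \eqref{scheme} are the subject of
Sections \ref{competitor} and \ref{product}. We deduce the interior estimate in
Section \ref{inside}, and the global one in Section \ref{boundary}, with the help
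of a barrier. No result of \cite{DFJM} is used. Apart from basic facts on Sobolev
and subharmonic functions, we only need the interior gradient estimate for
Poisson's equation.

\medskip\noindent{\bf Notation.}
$B(x,r)$ is an open ball, $|A|$ is the Lebesgue measure of $A$, $\fint$ is an
average, and $t_\pm=\max(0,\pm t)$. Inequalities for Laplacians are meant in the
sense of distributions. Unless we say otherwise, $C$ depends only on $n$,
$\Lambda$, and $|\Omega|$.

\section{The phases are bounded subsolutions}\label{phases}

Let us recall some standard facts (see \cite[Theorem 9.3]{LL}). Suppose that
$v\geq0$ is locally integrable and $\Delta v\geq-K$ in an open set, with $K\geq0$.
Then $v+K|x|^2/(2n)$ is subharmonic. Hence $v$ has a finite, upper semicontinuous
representative, which at every point is the limit of its averages on small balls,
and
\begin{equation}\label{submean}
v(x)\leq\fint_{B(x,r)}v+Kr^2
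\end{equation}
for the balls contained in the open set. We always use this representative. Every
point $x$ is a Lebesgue point for it, because
$|v-v(x)|=2(v-v(x))_+-(v-v(x))$ and the averages of both terms tend to $0$. In
particular,
\begin{equation}\label{density}
\text{the set $\{v>0\}$ has density $1$ at each of its points.}
\end{equation}
Thus if the product of two such functions vanishes almost everywhere, it vanishes
everywhere.

As in \cite{DFJM}, a phase is a pair $\varphi=(i,\varepsilon)$ with $1\leq i\leq N$
and $\varepsilon=\pm1$; we exclude $\varepsilon=-1$ when $i\in I_+$. Set
$v_\varphi=(\varepsilon u_i)_+$, $f_\varphi=f_i$, and $g_\varphi=\varepsilon g_i$.
We also call the functions $v_\varphi$ phases. At almost every point at most one of
them is positive, and $\nabla v_\varphi=0$ a.e. on $\{v_\varphi=0\}$. Therefore
\begin{equation}\label{split}
|\bu|=\sum_\varphi v_\varphi,\qquad
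|\nabla\bu|^2=\sum_\varphi|\nabla v_\varphi|^2,\qquad
M(\bu)=\sum_\varphi\int_\Omega(f_\varphi v_\varphi^2-g_\varphi v_\varphi).
\end{equation}
Conversely, nonnegative functions $v'_\varphi\in H^1(\R^n)$ whose pairwise products
vanish are the phases of a function $\bu'$ that satisfies the sign constraints. We
shall describe competitors in this way.

\begin{lem}\label{sub}
If $S$ is any set of phases, then $s=\sum_{\varphi\in S}v_\varphi$ satisfies
$\Delta s\geq-\Lambda$ in $\R^n$. Moreover,
\begin{equation}\label{bounded}
\sup_{\R^n}|\bu|\leq C(n)\,\Lambda\,|\Omega|^{2/n}.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi\in C_c^\infty(\R^n)$ be nonnegative and let $t>0$. Replace $v_\varphi$ by
$(v_\varphi-t\psi)_+$ for $\varphi\in S$, and keep the other phases and the sets
$W_i$. The new pair is admissible, and $s$ is replaced by $(s-t\psi)_+$, whose
energy is at most that of $s-t\psi$. Since $f_\varphi\geq0$, the term $M$ increases
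by at most $\Lambda t\int\psi$. By minimality,
\[
0\leq-2t\int\langle\nabla s,\nabla\psi\rangle+t^2\int|\nabla\psi|^2+\Lambda t\int\psi .
\]
Dividing by $t$ and letting $t\to0$ gives $\Delta s\geq-\Lambda/2$.

Now take $s=|\bu|$, and choose $r$ so that $|B(0,r)|=2|\Omega|$. Since $s\in L^2$,
\eqref{submean} shows that $s$ is bounded. Since $s$ vanishes on at least half of
each ball of radius $r$, \eqref{submean} then yields
$\sup s\leq\frac12\sup s+\Lambda r^2$, and \eqref{bounded} follows.
\end{proof}

From now on the $v_\varphi$, and hence $\bu$, are defined everywhere by the
representatives above. At every point at most one phase is positive.

\section{A competitor that favors one phase}\label{competitor}

Fix a phase $\varphi$ and set
\begin{equation}\label{vwh}
v=v_\varphi,\qquad w=\sum_{\chi\neq\varphi}v_\chi,\qquad h=v-w.
\end{equation}
Thus $v=h_+$, $w=h_-$, $|h|=|\bu|$, and $|\nabla h|=|\nabla\bu|$ almost everywhere.
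We cannot vary $h$ freely, because $w$ may be made of several phases. But we can
always increase it, and this is enough.

\begin{lem}\label{mean}
Suppose that $B(x,r)\subset\Omega$ and $r\leq1$. Then
\begin{equation}\label{meanineq}
\fint_{B(x,r)}h\leq h(x)+Cr.
\end{equation}
If in addition $v>0$ in $B(x,r)$, then $|\Delta v|\leq C$ in $B(x,r)$.
\end{lem}

\begin{proof}
Let $B=B(x,\rho)$ with $0<\rho\leq r$, and let $\psi$ be a Lipschitz function that
vanishes outside $B$, with $0\leq\psi\leq1$. Set
\[
v'_\varphi=(h+\psi)_+\qquad\text{and}\qquad
v'_\chi=(v_\chi-\psi)_+\ \text{ for }\chi\neq\varphi.
\]
At a point where $v_\chi>0$ for some $\chi\neq\varphi$, we have
$v'_\varphi=(\psi-v_\chi)_+$ and $v'_\chi=(\psi-v_\chi)_-$, and the other new phases
vanish. At any other point $v'_\varphi=v+\psi$ and the other new phases vanish. So
at most one new phase is positive at each point, and
$\sum_{\chi\neq\varphi}v'_\chi=(h+\psi)_-$. The corresponding function $\bu'$
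therefore satisfies $|\nabla\bu'|=|\nabla(h+\psi)|$ almost everywhere. At each
point at most two phases change, each by at most $\psi$, so
$M(\bu')-M(\bu)\leq C\int\psi$ by \eqref{fg} and \eqref{bounded}. Whenever
$(\bu',\W')$ is admissible, minimality gives
\begin{equation}\label{compare}
0\leq2\int\langle\nabla h,\nabla\psi\rangle+\int|\nabla\psi|^2+C\int\psi+F(\W')-F(\W).
\end{equation}

Since $B\subset\Omega$, we may take
$W_i'=(W_i\sm B)\cup\{y\in B\,;\,u_i'(y)\neq0\}$, and then
$F(\W')-F(\W)\leq2\Lambda|B|$ by \eqref{F}. Choose
$\psi(y)=(\rho^2-|y-x|^2)_+/(2\rho)$, whose gradient in $B$ is $-(y-x)/\rho$. Then
\eqref{compare} yields
\[
\frac{d}{d\rho}\fint_{B(x,\rho)}h
=\fint_{B(x,\rho)}\Big\langle\nabla h(y),\frac{y-x}{\rho}\Big\rangle\,dy\leq C.
\]
We integrate from $0$ to $r$ and get \eqref{meanineq}, because $x$ is a Lebesgue
point of $h$.

If $v>0$ in $B(x,r)$ and $\varphi=(i,\varepsilon)$, then $h=v$ in this ball, which
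is contained in $W_i$ up to a null set. So we may take $\W'=\W$ in
\eqref{compare}. Replacing $\psi$ by $t\psi$ and letting $t\to0^+$ gives
$\Delta v\leq C$ in $B(x,r)$. The lower bound comes from Lemma \ref{sub}.
\end{proof}

\section{The product estimate}\label{product}

This section is independent of the functional $J$. Its result takes the place of
the monotonicity formula.

\begin{thm}\label{prod}
Let $K>0$, and let $v$ and $w$ be nonnegative integrable functions on $B(x_0,R)$
such that $\Delta v\geq-K$, $\Delta w\geq-K$, and $vw=0$ almost everywhere. Then
for $0<r\leq R/4$,
\begin{equation}\label{prodineq}
\Big(\sup_{B(x_0,r)}v\Big)\Big(\sup_{B(x_0,r)}w\Big)\leq C(n)\,\frac{r^2}{R^2}
\Big(KR^2+\fint_{B(x_0,R)}v\Big)\Big(KR^2+\fint_{B(x_0,R)}w\Big).
\end{equation}
\end{thm}

We start with smooth functions whose product is small. Set $L=4+3\sqrt{n+3}$, and
denote by $\overline B$ the closed unit ball.

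\begin{lem}\label{twopoint}
Let $v$ and $w$ be of class $C^2$ near $\overline B$, with values in $[0,1]$, and
with $\Delta v\geq-1$ and $\Delta w\geq-1$. Let $\delta>0$ be such that
$4vw\leq\delta^2$ on $\overline B$. Then for $x,y\in\overline B$,
\begin{equation}\label{p}
v(x)w(y)\leq p(x,y)^2,\quad\text{where } p(x,y)=\delta+L|x-y|+2|x|^2+2|y|^2.
\end{equation}
\end{lem}

\begin{proof}
Set $U=v+v^2$ and $V=w+w^2$. Since $\nabla U=(1+2v)\nabla v$ and $0\leq v\leq1$,
\begin{equation}\label{convex}
\Delta U=(1+2v)\Delta v+2|\nabla v|^2\geq-3+\tfrac29|\nabla U|^2,
\end{equation}
and the same holds for $V$. Suppose that \eqref{p} fails. Then the maximum of
$U(x)V(y)/p(x,y)^2$ on $\overline B\times\overline B$ is larger than $1$. Let
$(x,y)$ be a point where it is attained. Below, $U$ and its derivatives are
evaluated at $x$, $V$ and its derivatives at $y$, and $p$ at $(x,y)$. Thus
\begin{equation}\label{large}
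UV>p^2.
\end{equation}
In particular $U$ and $V$ are positive. We have $x\neq y$, because otherwise
$UV\leq4vw\leq\delta^2\leq p^2$. We also have $|x|<1$ and $|y|<1$, because
otherwise $UV\leq4\leq p^2$. So
\[
H=\log U+\log V-2\log p
\]
is of class $C^2$ near $(x,y)$ and has a local maximum there. Choose an orthonormal
basis $(e_j)$ with $e_1=(x-y)/|x-y|$. The gradient of $H$ vanishes, that is,
\begin{equation}\label{first}
\frac{\nabla U}{U}=\frac2p\,(Le_1+4x)\qquad\text{and}\qquad
\frac{\nabla V}{V}=\frac2p\,(-Le_1+4y).
\end{equation}

Set $\sigma_1=-1$, and $\sigma_j=1$ for $j\geq2$. Also set $a_j=\partial_jU/U$ and
$b_j=\sigma_j\partial_jV/V$. The terms containing $L$ in \eqref{first} cancel in
the difference
\begin{equation}\label{cancel}
a_j-b_j=\frac8p\,(x_j-\sigma_jy_j).
\end{equation}
Now differentiate along the line $t\mapsto(x+te_j,\,y+t\sigma_je_j)$, at $t=0$. The
distance between the two points is an affine function of $t$ for $t$ small, so
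$p''=8$. Also $2p'/p=a_j+b_j$, because $H'=0$. Hence
\begin{align*}
0\geq H''&=\frac{\partial_j^2U}{U}+\frac{\partial_j^2V}{V}-a_j^2-b_j^2
+\frac{(a_j+b_j)^2}{2}-\frac{16}{p}\\
&=\frac{\partial_j^2U}{U}+\frac{\partial_j^2V}{V}-\frac{(a_j-b_j)^2}{2}-\frac{16}{p}.
\end{align*}
We sum over $j$, and use \eqref{cancel} and the inequality
$\sum_j(x_j-\sigma_jy_j)^2\leq2|x|^2+2|y|^2\leq p$. This gives
\begin{equation}\label{upper}
\frac{\Delta U}{U}+\frac{\Delta V}{V}\leq\frac{16n+32}{p}.
\end{equation}

On the other hand, $|\nabla U|\geq2(L-4)U/p=6\sqrt{n+3}\,U/p$ by \eqref{first}, and
$1/U<V/p^2$ by \eqref{large}. So \eqref{convex} yields
\[
\frac{\Delta U}{U}\geq\frac{8(n+3)U-3V}{p^2},\qquad\text{and similarly}\qquad
\frac{\Delta V}{V}\geq\frac{8(n+3)V-3U}{p^2}.
\]
Since $U+V\geq2\sqrt{UV}>2p$, we obtain
\[
\frac{\Delta U}{U}+\frac{\Delta V}{V}\geq(8n+21)\,\frac{U+V}{p^2}>\frac{16n+42}{p},
\]
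which contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Call $a$ and $b$ the last two factors in \eqref{prodineq}. By \eqref{submean} on
balls of radius $R/2$, we have $v\leq2^na$ and $w\leq2^nb$ in $B(x_0,R/2)$. Replace
$v$ by $v(x_0+Rx/4)/(2^na)$ and $w$ by $w(x_0+Rx/4)/(2^nb)$. The new functions are
defined in $B(0,2)$, take values in $[0,1]$, and have Laplacians at least $-1$. By
\eqref{density}, $vw=0$ everywhere.

Let $v_\eta$ and $w_\eta$, $0<\eta<1/2$, be standard mollifications of $v$ and $w$.
They satisfy the same bounds near $\overline B$, and converge to $v$ and $w$ at
every point. We claim that $\max_{\overline B}v_\eta w_\eta$ tends to $0$ with
$\eta$. Indeed, if $\eta_k\to0$ and $x_k\to z\in\overline B$, upper semicontinuity
gives
\[
\limsup_{k\to\infty}v_{\eta_k}(x_k)\,w_{\eta_k}(x_k)\leq v(z)w(z)=0,
\]
and the claim follows by compactness. So for any $\delta>0$, Lemma \ref{twopoint}
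applies to $v_\eta$ and $w_\eta$ when $\eta$ is small. Letting $\eta$ and then
$\delta$ tend to $0$, we get
\[
v(x)w(y)\leq\big(L|x-y|+2|x|^2+2|y|^2\big)^2\leq(2L+4)^2s^2
\]
for $x,y\in B(0,s)$ and $s\leq1$. With $s=4r/R$, this is \eqref{prodineq}.
\end{proof}

\begin{rem}
If $v$ and $w$ are nonzero, subharmonic, and homogeneous of degrees $\beta$ and
$\gamma$, then \eqref{prodineq} forces $\beta+\gamma\geq2$. This is the
Friedland--Hayman inequality, which is thus a consequence of the argument rather
than an ingredient. We do not recover the monotonicity formula itself, which
\cite{DFJM} also uses to study blow-up limits.
\end{rem}

\section{Lipschitz bounds inside $\Omega$}\label{inside}

We return to our minimizer. No regularity of $\Omega$ is needed in this section.

\begin{thm}\label{interior}
Assume that $|\Omega|<+\infty$ and that \eqref{fg} and \eqref{F} hold. Let
$(\bu,\W)$ minimize $J$, and suppose that $B(x_0,2r_0)\subset\Omega$ with
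$0<r_0\leq1$. Then
\begin{equation}\label{lip}
|\bu(x)-\bu(y)|\leq C\Big(1+\fint_{B(x_0,2r_0)}|\nabla\bu|^2\Big)^{1/2}|x-y|
\quad\text{for }x,y\in B(x_0,r_0),
\end{equation}
where $C$ depends only on $n$, $\Lambda$, and $|\Omega|$.
\end{thm}

We prove a pointwise estimate that will also serve near the boundary.

\begin{pro}\label{pointwise}
Suppose that $B(x,R)\subset\Omega$, $R\leq1$, and $\bu(x)\neq0$. Then $\bu$ is of
class $C^1$ near $x$, and
\begin{equation}\label{grad}
|\nabla\bu(x)|\leq C+C\min\Big\{\Big(\fint_{B(x,R)}|\nabla\bu|^2\Big)^{1/2},\
\frac1R\sup_{B(x,R)}|\bu|\Big\}.
\end{equation}
\end{pro}

\begin{proof}
Let $\varphi$ be the phase that is positive at $x$, define $v$, $w$, and $h$ by
\eqref{vwh}, and set
\[
\Theta=1+\frac1R\Big(\fint_{B(x,R)}\fint_{B(x,R)}|h(y)-h(z)|^2\,dy\,dz\Big)^{1/2}.
\]
Recall that $|h|=|\bu|$ and $|\nabla h|=|\nabla\bu|$. By Poincar\'e's inequality,
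$\Theta$ is bounded by the right-hand side of \eqref{grad}. So it is enough to show
that $v$ is positive and of class $C^1$ near $x$, with $|\nabla v(x)|\leq C\Theta$.

If $v(y)w(z)>0$, then $h(y)-h(z)=v(y)+w(z)$. Hence $v(y)w(z)\leq|h(y)-h(z)|^2$ for
all $y$ and $z$, and the product of the averages of $v$ and $w$ on $B(x,R)$ is at
most $\Theta^2R^2$. Each of these averages is at most $C$, by \eqref{bounded}.
Lemma \ref{sub} allows us to apply Theorem \ref{prod} with $K=\Lambda$, and since
$R\leq1$ we get
\begin{equation}\label{prodapplied}
\Big(\sup_{B(x,r)}v\Big)\Big(\sup_{B(x,r)}w\Big)\leq C\Theta^2r^2
\quad\text{for }0<r\leq R/4.
\end{equation}

Next we claim that
\begin{equation}\label{growth}
\fint_{B(x,r)}v\leq C\Theta r\quad
\text{if $r\leq R/12$ and $v$ has a zero in $B(x,r)$.}
\end{equation}
Let $z$ be such a zero, and let $a$ and $b$ be the averages of $v$ and $w$ on
$B(z,2r)$. This ball contains $B(x,r)$ and is contained in $B(x,3r)$. Since
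$h(z)\leq0$, \eqref{meanineq} gives $a\leq b+Cr$, while \eqref{prodapplied} gives
$ab\leq C\Theta^2r^2$. Therefore $a^2\leq C\Theta^2r^2+Cra$. So $a\leq C\Theta r$,
which proves \eqref{growth}.

Set $d=\min\{R/12,\dist(x,\{v=0\})\}$. If $d$ were $0$, we could let $r$ tend to $0$
in \eqref{growth} and find that $v(x)=0$. So $d>0$. In $B(x,d)$ we have $h=v>0$, and
$|\Delta v|\leq C$ by Lemma \ref{mean}. We now use the interior gradient estimate
for Poisson's equation, obtained by splitting $v$ into a Newtonian potential and a
harmonic function (see \cite[Chapters 2 and 4]{GT}). It says that $v$ is of class
$C^1$ in $B(x,d)$ and that for every constant $c$,
\[
|\nabla v(x)|\leq Cd+\frac Cd\fint_{B(x,d)}|v-c|.
\]
If $d<R/12$, take $c=0$ and let $r$ decrease to $d$ in \eqref{growth}. If $d=R/12$,
take $c=\fint_{B(x,R)}h$ and note that
$\fint_{B(x,d)}|v-c|\leq12^n\fint_{B(x,R)}|h-c|\leq12^n\Theta R$. In both cases
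$|\nabla v(x)|\leq C\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
At the points $x\in B(x_0,r_0)$ where $\bu(x)\neq0$, apply Proposition
\ref{pointwise} with $R=r_0$. On $\{\bu=0\}$ we have $\nabla\bu=0$ almost
everywhere. Thus
\[
|\nabla\bu|\leq C\Big(1+\fint_{B(x_0,2r_0)}|\nabla\bu|^2\Big)^{1/2}
\quad\text{a.e. in }B(x_0,r_0).
\]
Since $\bu\in H^1$ and every point is a Lebesgue point of $\bu$, \eqref{lip}
follows.
\end{proof}

\section{Lipschitz bounds up to the boundary}\label{boundary}

We now assume that $\Omega$ is open, and that there are constants $A>0$ and
$\alpha\in(0,1]$ with the following property. For each $z\in\partial\Omega$ there is
a unit vector $\nu$ such that
\begin{equation}\label{exterior}
\langle x-z,\nu\rangle\geq-A|x-z|^{1+\alpha}\quad\text{for all }x\in\Omega.
\end{equation}
This holds for a bounded open set with $C^{1+\alpha}$ boundary (understood, as in
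\cite[Section 8]{DFJM}, to lie locally on one side of its boundary), with $A$
depending only on the $C^{1+\alpha}$ constants. Indeed, if $\nu$ is the inner
normal, \eqref{exterior} follows from Taylor's formula for $|x-z|$ less than some
$\rho_0$, and it is trivial for $|x-z|\geq\rho_0$ once $A\geq\rho_0^{-\alpha}$.

\begin{thm}\label{global}
Assume that $\Omega$ is an open set of finite measure that satisfies
\eqref{exterior}, for instance a bounded open set with $C^{1+\alpha}$ boundary, and
that \eqref{fg} and \eqref{F} hold. If $(\bu,\W)$ minimizes $J$, then $\bu$ is
Lipschitz on $\R^n$, with a constant that depends only on $n$, $\Lambda$,
$|\Omega|$, $A$, and $\alpha$.
\end{thm}

In this section $C$ may also depend on $A$ and $\alpha$. As in \cite{DFJM}, the only
additional ingredient is linear decay at the boundary. We obtain it from the usual
barrier for $C^{1+\alpha}$ domains.

\begin{lem}\label{decay}
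We have $|\bu(x)|\leq C\dist(x,\partial\Omega)$ for $x\in\Omega$.
\end{lem}

\begin{proof}
By \eqref{exterior}, $\Omega$ does not have density $1$ at any point of
$\partial\Omega$. So $|\bu|=0$ on $\partial\Omega$, by \eqref{density}. Let
$z\in\partial\Omega$; we may assume that $z=0$. Set $\kappa=8(4An+1)/\alpha$,
\[
t(x)=\langle x,\nu\rangle+2A|x|^{1+\alpha},\qquad\text{and}\qquad
\zeta=t-\kappa t^{1+\alpha}.
\]
Choose $\rho\in(0,1]$ so small that $4A\rho^\alpha\leq1/2$ and
$\kappa(2\rho)^\alpha\leq1/2$. In $D=\Omega\cap B(0,\rho)$ we have
\[
A|x|^{1+\alpha}\leq t\leq2|x|,\qquad|\nabla t|\geq\tfrac12,\qquad
0\leq\Delta t\leq4An|x|^{\alpha-1}.
\]
Hence $t/2\leq\zeta\leq t$ in $D$, and
\[
\Delta\zeta\leq\Delta t-\kappa\alpha\,t^{\alpha-1}|\nabla t|^2
\leq\Big(4An-\frac{\kappa\alpha}{8}\Big)|x|^{\alpha-1}\leq-1.
\]
Set $C_1=\Lambda+2A^{-1}\rho^{-1-\alpha}\sup|\bu|$. The function $|\bu|-C_1\zeta$ is
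upper semicontinuous on $\overline D$, subharmonic in $D$ by Lemma \ref{sub}, and
nonpositive on $\partial D$. By the maximum principle, $|\bu(x)|\leq2C_1|x|$ in $D$.
For $|x|\geq\rho$, \eqref{bounded} gives $|\bu(x)|\leq C|x|$. Thus
$|\bu(x)|\leq C|x-z|$ for all $x\in\Omega$ and $z\in\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $x\in\Omega$ be such that $\bu(x)\neq0$, and set
$R=\min\{1,\dist(x,\partial\Omega)\}$. Then $\sup_{B(x,R)}|\bu|\leq CR$, by Lemma
\ref{decay} if $R<1$ and by \eqref{bounded} if $R=1$. Proposition \ref{pointwise}
gives $|\nabla\bu(x)|\leq C$. On the rest of $\R^n$, both $\bu$ and $\nabla\bu$
vanish almost everywhere. Since $\bu\in H^1(\R^n)$, it is $C$-Lipschitz on $\R^n$.
\end{proof}

\begin{rem}
It is noted in \cite{DFJM} that the global bound also holds for bounded
Lyapunov--Dini domains. Our proof gives this too, since \eqref{exterior} was only
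used for Lemma \ref{decay}. In such a domain the solution $\tau$ of $-\Delta\tau=1$
that vanishes on $\partial\Omega$ is Lipschitz, by Widman's estimates \cite{Wi}, and
the maximum principle gives $|\bu|\leq\Lambda\tau$ as above.
\end{rem}

\end{document}
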